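\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\w}{\widetilde}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Chebotarev invariant]{The sharp form of the Kowalski--Zywina bound for the Chebotarev invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chebotarev invariant $C(G)$ of a finite group $G$ is the average number of random elements needed to generate $G$ invariably. Kowalski and Zywina conjectured, and Lucchini proved, that $C(G)\le\beta\sqrt{|G|}$ for some absolute constant $\beta$. The best value of $\beta$ was known only for soluble groups. We prove that every finite group satisfies $C(G)\le\sqrt{|G|}+\frac{94}{21}-2\sqrt2$, with equality only for $C_2^3$. It follows that the best constant for all finite groups is $\beta=5/3$. We also show that the upper limit of $C(G)-\sqrt{|G|}$ as $|G|\to\infty$ is $1/2$.
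\end{abstract}

\maketitle

\section{Introduction}

Elements $g_1,\dots,g_t$ of a finite group $G$ \emph{invariably generate} $G$ if they still generate $G$ after each of them has been replaced by an arbitrary conjugate. The notion goes back to Dixon \cite{Dix}. It arises in the computation of Galois groups, where Frobenius elements are known only up to conjugacy. Let $x_1,x_2,\dots$ be independent, uniformly distributed elements of $G$, and put
\[
\tau_G=\min\{t\ge0 : x_1,\dots,x_t\text{ invariably generate }G\}.
\]
The \emph{Chebotarev invariant} of $G$ is $C(G)=\EE(\tau_G)$. The question behind this paper is the following: {\sl how large can $C(G)$ be in terms of $|G|$?}

Kowalski and Zywina \cite{KZ}, who introduced the invariant, found that $C(G)\sim\sqrt{|G|}$ for the affine groups $\AGL_1(q)$. They conjectured that $C(G)\le\beta\sqrt{|G|}$ for all $G$, with $\beta$ an absolute constant. Kantor, Lubotzky and Shalev \cite{KLS} came within a logarithmic factor of this, and Lucchini \cite{Luc} proved the conjecture with an unspecified $\beta$. The strongest results so far are those of Lucchini and Tracey \cite{LT1}: the best constant for \emph{soluble} groups is $5/3$, and for arbitrary groups $C(G)\le(1+\epsilon)\sqrt{|G|}+c_\epsilon$, with $c_\epsilon$ unspecified. This leaves open both the best constant in the Kowalski--Zywina bound and the true size of the error term. We determine both. Throughout the paper we write
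\[
\gamma=\frac{94}{21}-2\sqrt2=1.6477\ldots
\]

\begin{theorem}\label{main}
Let $G$ be a finite group. Then
\[
C(G)\le\sqrt{|G|}+\gamma,
\]
with equality if and only if $G\cong C_2\times C_2\times C_2$.
\end{theorem}

The coefficient of $\sqrt{|G|}$ cannot be lowered, because of the groups $\AGL_1(q)$. The theorem is new even for soluble groups, and it has the following consequence.

\begin{corollary}\label{cor}
Every finite group $G$ satisfies $C(G)\le\frac53\sqrt{|G|}$, with equality if and only if $G\cong C_2\times C_2$.
\end{corollary}

For large groups the additive constant can be reduced further, and we can say exactly which groups are extremal.

\begin{theorem}\label{large}
As $|G|\to\infty$, the following hold.
\begin{enumerate}
\item[\upshape(i)] If $G$ is a sharply $2$-transitive group, then $C(G)=\sqrt{|G|}+\frac12+o(1)$.
\item[\upshape(ii)] Otherwise $C(G)\le(2^{-1/2}+o(1))\sqrt{|G|}$.
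\end{enumerate}
\end{theorem}

Theorem \ref{large} should be compared with \cite{LT2}, where it is shown that a group with $C(G)>\alpha\sqrt{|G|}$ has a large one-dimensional affine section.

Our problem is related to the work of Anzanello, Lucchini and Tracey \cite{ALT} on direct products of simple groups. They weigh the number of conjugacy classes of maximal subgroups $M$ against the density of $\w M=\bigcup_gM^g$, separating subgroups of product type from those of diagonal type, and then sum the resulting tail bound for $\tau_G$. Their constants rest on the Boston--Shalev theorem and are not explicit. We use a sum of this kind in Lemma \ref{sharp}. In general we treat one minimal normal subgroup $N$ at a time, in two ways that give explicit constants. For abelian $N$ we count only the classes that remain once $G/N$ has been invariably generated. For nonabelian $N$ we eliminate together all the classes that share a common set of derangements. The induction on $|G|$, and the use of first cohomology for abelian chief factors, follow \cite{Luc,LT1}. The proof depends on the classification of the finite simple groups, but it needs no machine computation.

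Section 2 collects some elementary bounds. Section 3 treats simple groups, and Section 4 contains the proofs of Theorem \ref{main} and Corollary \ref{cor}. In the last section we prove Theorem \ref{large}. All logarithms are to the base $2$. We write $d(G)$ for the minimal number of generators of $G$, and $n_r$ for the $r$-part of an integer $n$.

\section{Preliminary bounds for $C(G)$}

We say that a proper subgroup $M$ of $G$ \emph{survives} at time $t$ if $x_1,\dots,x_t\in\w M$. This depends only on the conjugacy class of $M$, and $\tau_G$ is the first time at which no maximal subgroup survives. In particular $C(G)=C(G/\Phi(G))$. The expected time needed to eliminate $M$ is
\[
\mu(M)=\bigl(1-|\w M|/|G|\bigr)^{-1}.
\]
Cameron and Cohen \cite{CC} proved that a transitive group of degree $n$ and rank $s+1$ has a proportion at least $s/n$ of derangements. So if $G$ has rank $s+1$ on the cosets of $M$, then
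\begin{equation}\label{cc}
\mu(M)\le|G:M|/s.
\end{equation}

We use three standard facts without comment. The expected time needed to eliminate a union of families of subgroups is at most the sum of the expected times for the separate families. After a stopping time, the remaining $x_i$ are again independent and uniform. Finally, if $Y\subseteq G$ has density $\theta$, then the terms $x_i$ lying in $Y$ are independent and uniform in $Y$; if on average $a$ of these terms suffice to eliminate a family, then the family is eliminated in expected time at most $a/\theta$ (Wald's identity).

For a normal subgroup $N$ of $G$, put
\[
w(G,N)=C(G)-C(G/N).
\]
This is the expected time needed, after the images of the $x_i$ have invariably generated $G/N$, to eliminate the maximal subgroups that do not contain $N$.

\begin{lemma}\label{normal}
If $N$ is normal in $G$, then $w(G,N)\le|G:N|\,C(N)$.
\end{lemma}

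\begin{proof}
If $M$ is maximal and $N\not\le M$, then $G=MN$. Hence $\w M\cap N$ is the union of the $N$-conjugates of the proper subgroup $M\cap N$ of $N$. So all such $M$ are eliminated once the terms $x_i\in N$ invariably generate $N$.
\end{proof}

\begin{lemma}\label{frob}
Let $r$ be a prime and let $u$ be an $r$-element of $G$. The proportion of elements of $G$ whose $r$-part is conjugate to $u$ is at least $1/|G|_r$.
\end{lemma}

\begin{proof}
The elements with $r$-part $u$ are the products $uy$, where $y$ is an $r'$-element of $D=C_G(u)$. By the theorem of Frobenius there are at least $|D|/|D|_r$ such $y$. Thus the proportion is at least $1/|D|_r$.
\end{proof}

For abelian groups, invariable generation is the same as generation. We need two facts from Pomerance \cite{Pom}: for a prime $p$ and a finite abelian group $A$,
\begin{equation}\label{pom}
C(C_p^d)=\sum_{i=1}^d\frac1{1-p^{-i}},\qquad C(A)<d(A)+2.119.
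\end{equation}

\section{An upper bound for simple groups}

By \cite[Corollary 3]{ALT}, $C(T)$ is bounded as $T$ ranges over the nonabelian finite simple groups. We need an estimate which is much weaker for large $T$, but is explicit and has no exceptions. Put
\[
b(T)=\frac{\sqrt{|T|}-1}{\sqrt{|\out(T)|}}.
\]

\begin{proposition}\label{simple}
Every nonabelian finite simple group $T$ satisfies $C(T)<b(T)$.
\end{proposition}

Orders, outer automorphism groups and data on individual groups are taken from \cite{Atlas} and \cite{KL}. The main input is the following theorem of Liebeck, Praeger and Saxl, which we state for maximal subgroups of simple groups.

\begin{theorem}[{\cite[Corollary 5 and Table 10.7]{LPS}}]\label{lps}
Let $M$ be a maximal subgroup of a nonabelian finite simple group $T$, and suppose that every prime divisor of $|T|$ divides $|M|$. Then, up to automorphisms of $T$, one of the following holds.
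\begin{enumerate}
\item[\upshape(a)] $T=A_n$ and $M$ is intransitive.
\item[\upshape(b)] $l$ is even, and either $T=\mathrm{Sp}_{2l}(q)$ and $M=\mathrm O^-_{2l}(q)$ with $q$ even; or $T=\Omega_{2l+1}(q)$ and $M=\Omega^-_{2l}(q).2$ with $q$ odd; or $T=\mathrm P\Omega^+_{2l}(q)$ with $l\ge4$ and $M$ is the stabiliser of a nonsingular $1$-space.
\item[\upshape(c)] $(T,M)$ is $(\mathrm M_{12},\mathrm M_{11})$, $(\mathrm M_{24},\mathrm M_{23})$ or $(\mathrm{HS},\mathrm M_{22})$.
\item[\upshape(d)] $(T,M)$ appears in Table \ref{tab1}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{llc|llc}
T&M&e&T&M&e\\ \hline
A_6&\mathrm L_2(5)&4&\mathrm{Sp}_6(2)&S_8&9\\
\mathrm L_6(2)&2^5{:}\mathrm L_5(2)&9&\Omega_8^+(2)&2^6{:}A_8&9\\
\mathrm U_3(3)&\mathrm L_2(7)&8&\Omega_8^+(2)&A_9&8\\
\mathrm U_3(5)&A_7&8&G_2(3)&\mathrm L_2(13)&9\\
\mathrm U_4(2)&2^4{:}A_5,\ S_6&9&{}^2F_4(2)'&\mathrm L_2(25)&8\\
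\mathrm U_4(3)&\mathrm L_3(4),\ A_7&9&\mathrm M_{11},\ \mathrm M_{12}&\mathrm L_2(11)&8\\
\mathrm U_5(2)&\mathrm L_2(11)&9&\mathrm{McL}&\mathrm M_{22}&9\\
\mathrm U_6(2)&\mathrm M_{22}&9&\mathrm{Co}_2,\ \mathrm{Co}_3&\mathrm M_{23}&9\\
\mathrm{PSp}_4(7)&A_7&25&&&
\end{array}
\]
\caption{In each case $T$ has an element of order $e$ and $M$ does not.}\label{tab1}
\end{table}

For $l=2$, case (b) includes the subgroups $\mathrm{PSp}_2(q^2).2$ of $\mathrm{PSp}_4(q)$. The column $e$ of Table \ref{tab1} shows that $M$ has smaller exponent than $T$ in case (d). (Subgroups of full exponent in simple groups are studied in \cite{Pac}.)

Let $\varepsilon(T)$ be the sum of the indices $|T:M|$ over the conjugacy classes of subgroups $M$ in (b) or (c). In the first two cases of (b) the index is $q^l(q^l-1)/2$. There are two classes if $T=\mathrm{Sp}_4(q)$ with $q$ even, and one class otherwise. In the third case the index is $q^{l-1}(q^l-1)/(2,q-1)$, and there are at most $3\cdot(2,q-1)$ classes. Hence, for $T$ as in (b),
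\begin{equation}\label{eps}
\varepsilon(T)<q^4\quad\text{if }l=2,\qquad\varepsilon(T)<2q^{2l}\quad\text{in general}.
\end{equation}
For $\mathrm M_{12}$, $\mathrm M_{24}$ and $\mathrm{HS}$ we have $\varepsilon(T)=24$, $24$ and $100$. For all other groups $\varepsilon(T)=0$.

For each prime $r$ dividing $|T|$, let $\theta_r$ be the proportion of elements of $T$ whose order is divisible by the $r$-part of the exponent of $T$. Once such an element has appeared for every $r$, each surviving subgroup has the same exponent as $T$. So Theorem \ref{lps} and \eqref{cc} give
\begin{equation}\label{coupon}
C(T)\le\sum_r\theta_r^{-1}+\varepsilon(T)\qquad\text{if $T$ is not an alternating group.}
\end{equation}

\subsection{Alternating, sporadic and small groups}

Any two elements of orders $3$ and $5$ generate $A_5$, and these orders occur with probabilities $1/3$ and $2/5$. Hence
\[
C(A_5)\le3+\tfrac52-\tfrac{15}{11}<4.14<b(A_5).
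\]
In the same way, the orders $4$ and $5$ give $C(A_6)\le4+\frac52<8.9<b(A_6)$. The orders $4$ and $7$ give $C(\mathrm L_2(7))\le4+\frac72<8.4<b(\mathrm L_2(7))$. The orders $7$ and $9$ give $C(\mathrm L_2(8))\le\frac73+3<12<b(\mathrm L_2(8))$.

Let $T=A_n$ with $n\ge7$. For each prime $r\le n$, the point $1$ lies in an $r$-cycle of a random element with probability at least $1/n$. By Theorem \ref{lps}, the transitive maximal subgroups are therefore eliminated in expected time at most $n\pi(n)$, where $\pi(n)$ is the number of primes up to $n$. If $n$ is odd, the intransitive subgroups are eliminated by an $n$-cycle, in expected time $n/2$. If $n$ is even, they are eliminated by two elements of cycle types $(n-1,1)$ and $(n-2,2)$, in expected time less than $3n/2$. Thus $C(A_7)\le31.5<34<b(A_7)$, and $C(A_n)\le n(n+3)/2<b(A_n)$ for $n\ge8$.

If $T$ is sporadic or the Tits group, then \eqref{coupon} and Lemma \ref{frob} give
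\[
C(T)\le\sum_r|T|_r+\varepsilon(T).
\]
The right side is less than $b(T)$ in all $27$ cases. The closest are ${}^2F_4(2)'$, where it equals $2113$ and $b(T)>2996$, and $\mathrm M_{12}$, where it equals $131$ and $b(T)>217$.

\subsection{Simple groups of Lie type}

Each remaining group has the form $T=\mathbf G^F/Z$. Here $\mathbf G$ is a simply connected simple algebraic group in characteristic $p$, $F$ is a Steinberg endomorphism, and $Z=Z(\mathbf G^F)$ has order $z$. Let $l$ be the rank of $\mathbf G$, let $\nu$ be the number of its positive roots, and let $W$ be its Weyl group. Let $q$ be the usual parameter of $F$, so that $q^2$ is an odd power of $p$ for the Suzuki and Ree groups. The order formulae give
\begin{equation}\label{order}
\tfrac12q^{2\nu+l}<z|T|<q^{2\nu+l},\qquad|T|_p=q^\nu.
\end{equation}

The next lemma uses the method of counting through maximal tori found in \cite{Leh,IKS,NP}.

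\begin{lemma}\label{tori}
We have $\theta_p\ge z/q^l$, and $\theta_r\ge(1-1/r)/|W|$ for $r\ne p$.
\end{lemma}

\begin{proof}
The group $\mathbf G^F$ contains $|\mathbf G^F|/q^l$ regular unipotent elements \cite[Proposition 5.1.9]{Car}, and these have distinct images in $T$. They have maximal order among the unipotent elements, since the regular unipotent class is dense in the unipotent variety. This proves the first assertion.

Let $r\ne p$, and let $Q\subseteq\mathbf G^F$ be the preimage of the set that defines $\theta_r$. Whether an element lies in $Q$ depends only on its semisimple part $s$. By two theorems of Steinberg \cite[Theorems 3.4.1 and 6.6.1]{Car}, the connected reductive group $C_{\mathbf G}(s)$ has as many $F$-fixed unipotent elements as $F$-stable maximal tori. Hence $|Q|=\sum_{\mathbf S}|Q\cap\mathbf S^F|$, where $\mathbf S$ runs over the $F$-stable maximal tori of $\mathbf G$. Choose $\mathbf S$ so that $\mathbf S^F$ meets $Q$. Then $\mathbf S^F\setminus Q$ is a proper subgroup of $r$-power index in $\mathbf S^F$, so $|Q\cap\mathbf S^F|\ge(1-1/r)|\mathbf S^F|$. Since $\mathbf S$ has at least $|\mathbf G^F|/(|W||\mathbf S^F|)$ conjugates under $\mathbf G^F$, the second assertion follows.
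\end{proof}

By \eqref{coupon} and Lemma \ref{tori},
\[
C(T)\le B(T):=\frac{q^l}z+|W|\sum_{r\ne p}\frac r{r-1}+\varepsilon(T),
\]
where $r$ runs over the prime divisors of $|T|$. It remains to check that $B(T)<b(T)$. Since $r/(r-1)\le\log r$ for $r\ge3$, the sum over $r$ is at most $1+(\nu+l)\log q$, by \eqref{order}.

Suppose first that $T=\mathrm L_2(q)$. The cases $q\le9$ were treated above. If $q\ge32$, then
\[
zB(T)\le q+4+8\log q<0.97\,q^{3/2}/\sqrt{\log q}<zb(T).
\]
For $11\le q\le31$ one evaluates $B(T)$ and $b(T)$ directly. The closest case is $q=11$, where $B(T)=15$ and $b(T)>17$.

Now let $l\ge2$. We have $z|\out(T)|\le\kappa\log q$, where $\kappa$ depends on the root system of $\mathbf G$ as follows.
\[
\begin{array}{c|ccccccccc}
&A_2&B_2&G_2&A_3&B_3,C_3&A_4&D_4&A_5&\nu\ge16\\ \hline
\kappa&18&4&2&32&4&50&96&72&2(l+1)^2\\
q_0&7&7&3&4&3&3&3&3&2
\end{array}
\]
By \eqref{order}, it suffices to have
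\begin{equation}\label{suff}
q^l+|W|\bigl(1+(\nu+l)\log q\bigr)+\varepsilon(T)<\frac{0.69\,q^{\nu+l/2}}{\sqrt{\kappa\log q}}.
\end{equation}
For the types $B_l$, $C_l$ and $D_l$ with $l$ even, replace $\varepsilon(T)$ by the bound \eqref{eps}. For a fixed root system, the ratio of the left side of \eqref{suff} to the right side then decreases for $q\ge2$. One checks that \eqref{suff} holds at the value $q=q_0$ displayed above. For the last column, use $l(l+1)\le2\nu$ and $|W|<1.07\cdot2^{(\nu+l)/2}$; the latter holds because the degrees of $W$ have product $|W|$ and sum $\nu+l$.

Thus \eqref{suff} holds for all $q\ge q_0$. Up to isomorphism, the groups with $q<q_0$ that have not yet been treated are those in Table \ref{tab2}, and each satisfies $B(T)<b(T)$. This completes the proof of Proposition \ref{simple}.\qed

\begin{table}[ht]
\[
\begin{array}{lrr|lrr|lrr}
T&B&b&T&B&b&T&B&b\\ \hline
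\mathrm L_3(3)&28&52&\mathrm{Sp}_4(4)&287&494&\mathrm L_5(2)&610&2235\\
\mathrm U_3(3)&28&54&\mathrm{PSp}_4(5)&350&1528&\mathrm U_5(2)&478&2615\\
\mathrm L_3(4)&29&40&\mathrm{Sz}(8)&36&97&\Omega_8^+(2)&1128&5387\\
\mathrm U_3(4)&39&124&\mathrm{Sz}(32)&59&2550&\Omega_8^-(2)&972&9934\\
\mathrm L_3(5)&53&430&\mathrm L_4(3)&118&1230&{}^3D_4(2)&736&8392\\
\mathrm U_3(5)&37&144&\mathrm U_4(3)&113&638&\mathrm L_6(2)&3596&100395\\
\mathrm{PSp}_4(3)&67&113&\mathrm{Sp}_6(2)&196&1203&\mathrm U_6(2)&3623&39150
\end{array}
\]
\caption{$B(T)$ rounded up and $b(T)$ rounded down.}\label{tab2}
\end{table}

\section{An upper bound for $C(G)$}

\subsection{Abelian minimal normal subgroups}\label{abelian}

In this subsection $G=N\rtimes K$, where $N$ is an abelian minimal normal subgroup of order $n$, written additively. Put $H=K/C_K(N)$ and $q=|\End_K(N)|$. Dimensions are taken over the field $\End_K(N)$. Let
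\[
m=\dim H^1(H,N),\qquad a=|H^1(K,N)|,
\]
and let $s$ be the number of orbits of $H$ on $N\setminus\{0\}$. Note that $s|H|\ge n-1$.

The maximal subgroups that do not contain $N$ are the complements $K_\zeta=\{\zeta(y)y:y\in K\}$, where $\zeta\colon K\to N$ is a derivation. Their conjugacy classes correspond to the elements of $H^1(K,N)$. For $v\in N$ and $y\in K$ we have
\begin{equation}\label{crit}
vy\in\w{K_\zeta}\iff v-\zeta(y)\in(y-1)N.
\end{equation}
For fixed $y$ and $\zeta$, and uniform $v$, this event has probability $1/|C_N(y)|$. So $\mu:=\mu(K_\zeta)$ does not depend on $\zeta$, and $\mu\le n/s$ by \eqref{cc}.

\begin{lemma}\label{survive}
At the time when the images of the $x_i$ first invariably generate $K$, any two surviving classes of complements differ by a class inflated from $H^1(H,N)$. In particular, at most $q^m$ classes survive.
\end{lemma}

\begin{proof}
Write $x_i=v_iy_i$. Let $\eta$ be the difference of two derivations whose complements survive. Then $\eta(y_i)\in(y_i-1)N$ for all the relevant $i$, by \eqref{crit}. The restriction of $\eta$ to $C_K(N)$ is a $K$-equivariant homomorphism to $N$, so it is zero or surjective. If it is surjective, then so is the homomorphism
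\begin{equation}\label{phi}
\phi\colon K\to N\rtimes H,\qquad y\mapsto\eta(y)\bar y.
\end{equation}
Each $\phi(y_i)$ is conjugate into $H$, so each $y_i$ is conjugate into the proper subgroup $\phi^{-1}(H)$ of $K$. This is a contradiction. Hence $\eta$ vanishes on $C_K(N)$, that is, $\eta$ is inflated from $H$.
\end{proof}

\begin{lemma}\label{mzero}
Suppose that $m=0$. Then
\[
w(G,N)\le\mu\cdot\min\bigl\{1,\ a(1-1/\mu)^{d(K)}\bigr\}.
\]
If $a>1$, then $K$ maps onto $N\rtimes H$, with kernel contained in $C_K(N)$.
\end{lemma}

\begin{proof}
By Lemma \ref{survive}, at most one class survives when $K$ has been invariably generated. So $w(G,N)$ is $\mu$ times the probability that one does. Such a class also survives at time $d(K)$, and each of the $a$ classes does this with probability $(1-1/\mu)^{d(K)}$. For the last assertion, use \eqref{phi} with a derivation $\eta$ that is not inner.
\end{proof}

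For example, Lemma \ref{mzero} and \eqref{pom} give $C(S_3)\le4$ and $C(A_4)\le9/2$.

\begin{lemma}\label{mpos}
Suppose that $m\ge1$. Then $w(G,N)<\sqrt{|H|}\,(\sqrt n-1)$.
\end{lemma}

\begin{proof}
Put $h=|H|$ and $w=w(G,N)$. Guralnick and Hoffman \cite{GH} proved that the first cohomology of a faithful irreducible module has at most half the dimension of the module. So $m\le\frac12\dim N\le\frac12\log n$.

Suppose that $A$ is an abelian minimal normal subgroup of $H$. Then $C_N(A)=0$, so $|A|$ is coprime to $n$, and $H^1(H,N)$ embeds in $H^1(A,N)=0$. This is impossible. Hence the socle $L$ of $H$ is a product $T_1\times\dots\times T_k$ of nonabelian simple groups, and $C_H(L)=1$. In particular $n\ge8$.

Let $J$ and $J_i$ be the numbers of solutions of $y^2=1$ in $L$ and in $T_i$. A nonabelian simple group has at least $15$ involutions: otherwise it would embed in $S_{14}$, and the simple subgroups of $S_{14}$ are easily inspected. Every nonabelian finite simple group except $\mathrm U_3(3)$ is generated by three involutions \cite{MSW}. So $|\aut(T_i)|\le J_i^3$, and this also holds for $\mathrm U_3(3)$, which has $63$ involutions. Therefore
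\begin{equation}\label{J}
J\ge16^k,\qquad h\le k!\,J^3.
\end{equation}

We claim that
\begin{equation}\label{two}
w\le(m+2)(n-1)\qquad\text{and}\qquad w\le\frac{7h}{3J}.
\end{equation}
Start at the time considered in Lemma \ref{survive}. Suppose that $t$ further terms $vy$ have appeared, each with $\dim C_N(y)\ge j$. By \eqref{crit}, some class still survives with probability at most $\min\{1,q^{m-jt}\}$.

For the first bound, use the terms for which $y$ fixes a given nonzero vector. They have density at least $1/(n-1)$, and we may take $j=1$. On average we need at most $\sum_{t\ge0}\min\{1,q^{m-t}\}\le m+2$ of them.

For the second bound, use the terms for which $\bar y\in L$ and $\bar y^2=1$. They have density $J/h$. If $n$ is even, we may take $j=\lceil\frac12\dim N\rceil\ge m$. Then $q^j\ge4$, and on average we need at most $2+1/(q^j-1)\le7/3$ terms. If $n$ is odd, then $C_N(y)\ne0$, because $L$ has trivial centre and so does not contain $-1$. Moreover, every derivation of $H$ is inner on $\langle\bar y\rangle$. So, by Lemma \ref{survive}, the condition \eqref{crit} is the same for all surviving classes, and it fails with probability at least $2/3$. On average we need at most $3/2$ terms. This proves \eqref{two}.

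Now assume that $w\ge\sqrt h(\sqrt n-1)$. Multiplying the two bounds in \eqref{two} gives
\[
J\le\frac73\Bigl(\Bigl\lfloor\frac{\log n}2\Bigr\rfloor+2\Bigr)\frac{\sqrt n+1}{\sqrt n-1}.
\]
For $8\le n<1024$ the right side is less than $16$, as one sees from its values at $n=8,16,64,256$. Hence $n\ge1024$, and then $J<1.75\log n$. The second bound in \eqref{two} now gives $h>J^2n/6$. By \eqref{J} we obtain $n<6\,k!\,J$ and $k!\le2^{J/16}<n^{0.11}$. So $n^{0.89}<10.5\log n$, which is false for $n\ge1024$.
\end{proof}

\subsection{Sharply $2$-transitive groups}

Keep the notation of Section \ref{abelian}, and suppose that $n\ge3$ and that $K$ acts regularly on $N\setminus\{0\}$. Then $G$ is a Frobenius group of order $n(n-1)$. The complements to $N$ form a single class, which is eliminated at the first time $\sigma$ for which $x_\sigma\in N\setminus\{0\}$. Thus $\EE(\sigma)=n$ and $\tau_G=\max\{\sigma,\tau_{G/N}\}$.

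\begin{lemma}\label{sharp}
Let $M$ run over representatives of the classes of maximal subgroups of $G$ that contain $N$. Then
\[
0\le C(G)-n\le\min\Bigl\{\sum_M\frac{\mu(M)^2}{n+\mu(M)},\ \frac{C(K)^2}n\Bigr\}.
\]
\end{lemma}

\begin{proof}
We have $C(G)-n=\sum_{t\ge0}\PP(\sigma\le t<\tau_{G/N})$. The probability that $\sigma\le t$ and $M$ survives at time $t$ is
\[
\bigl(1-1/\mu(M)\bigr)^t-\bigl(1-1/\mu(M)-1/n\bigr)^t.
\]
Summing over $t$ and $M$ gives the first bound. Next, starting afresh at time $\sigma$ shows that $C(G)-n\le C(K)\,\PP(\sigma<\tau_{G/N})$. Since
\[
\PP(\sigma<\tau_{G/N})\le\sum_{t\ge1}\PP\bigl(\tau_{G/N}\ge t,\ x_t\in N\setminus\{0\}\bigr)=\frac{C(K)}n,
\]
the second bound follows.
\end{proof}

\begin{lemma}\label{sharp2}
If Theorem \ref{main} holds for all groups of order less than $|G|$, then $C(G)<\sqrt{|G|}+\gamma$.
\end{lemma}

\begin{proof}
Since $\sqrt{n(n-1)}>n-0.551$, it suffices to show that $C(G)-n\le12/11$.

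If $K$ is cyclic, then the sum in Lemma \ref{sharp} has one term for each prime divisor of $n-1$, and each term is at most $4/(n+2)$. So the sum is at most $1$. If $K$ is not cyclic, then $n$ is not prime and $n\ne4,8,16$. If $n=9$, then $K\cong Q_8$ and the sum is $3\cdot\frac4{11}$.

It remains to consider noncyclic $K$ with $n\ge25$. We claim that $\Phi(K)\ne1$. In a Frobenius complement there is at most one involution, the Sylow subgroups of odd order are cyclic, and every subgroup whose order is a product of two primes is cyclic \cite[Theorem 18.1]{Pas}. Suppose that $\Phi(K)=1$. An involution of $K$, if there is one, generates a central subgroup with a complement of odd order. So all Sylow subgroups of $K$ are cyclic, and $K$ is soluble. Its Fitting subgroup is then a product of normal subgroups of prime order, and has a complement $K_0$ acting faithfully on it. An element of prime order in $K_0$ would produce a nonabelian subgroup whose order is a product of two primes. Hence $K_0=1$ and $K$ is cyclic, a contradiction.

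Therefore $C(K)=C(K/\Phi(K))<\sqrt{n/2}+\gamma$, and Lemma \ref{sharp} gives
\[
C(G)-n<(2^{-1/2}+\gamma/5)^2<1.08.\qedhere
\]
\end{proof}

\subsection{Nonabelian minimal normal subgroups}

The division into two cases in the next proof corresponds to the division into diagonal type and product type in \cite{ALT}.

\begin{lemma}\label{nonab}
Suppose that $G$ is nontrivial, has no abelian minimal normal subgroup, and is not almost simple. If Theorem \ref{main} holds for all groups of order less than $|G|$, then $C(G)<0.61\sqrt{|G|}+\gamma$.
\end{lemma}

\begin{proof}
Let $N=T_1\times\dots\times T_k$ be a minimal normal subgroup, with the $T_i$ simple. Put $G_1=N_G(T_1)$ and $X=G_1/C_G(T_1)$. Let $M$ be a maximal subgroup that does not contain $N$. Since $G=MN$, the group $M$ permutes the $T_i$ transitively, and every conjugate of $M$ is a conjugate under $N$.

First consider those $M$ with $M\cap T_1=1$. At least three primes divide $|T_1|$, so one of them, say $r$, satisfies $|G|_r\le|G|^{1/3}$. Let $u\in T_1$ have order $r$. As $M$ meets every $T_i$ trivially, it contains no conjugate of $u$. So a single element whose $r$-part is conjugate to $u$ eliminates all these $M$. By Lemma \ref{frob}, this takes expected time at most $|G|^{1/3}$.

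Next consider those $M$ with $M\cap T_1\ne1$. The image $Y$ of $M\cap G_1$ in $X$ normalises the nontrivial proper subgroup $M\cap T_1$ of $T_1$, so $Y\ne X$. An element of $\w M\cap G_1$ is conjugate under $N$ into $M\cap G_1$, so its image in $X$ lies in $\w Y$. Hence all these $M$ are eliminated once the images of the terms $x_i\in G_1$ invariably generate $X$. This takes expected time $kC(X)$. Therefore
\[
C(G)\le C(G/N)+|G|^{1/3}+kC(X).
\]

Our hypotheses give $|C_G(T_1)|\ge60^{\max\{1,k-1\}}$. Since $|G|=k|X||C_G(T_1)|$, we have $|G|\ge3600$ and $k^2|X|\le|G|/30$. Also $C(X)\le\sqrt{|X|}+\gamma<1.213\sqrt{|X|}$. Hence
\[
C(G)\le\Bigl(\frac1{\sqrt{60}}+\frac1{3600^{1/6}}+\frac{1.213}{\sqrt{30}}\Bigr)\sqrt{|G|}+\gamma<0.61\sqrt{|G|}+\gamma.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By \eqref{pom}, $C(C_2^3)=94/21=\sqrt8+\gamma$. Suppose that $G$ has least order among the groups not isomorphic to $C_2^3$ for which $C(G)\ge\sqrt{|G|}+\gamma$. For every nontrivial normal subgroup $N$, minimality gives
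\begin{equation}\label{min}
w(G,N)\ge\sqrt{|G|}-\sqrt{|G/N|}=\sqrt{|G/N|}\,\bigl(\sqrt{|N|}-1\bigr),
\end{equation}
and the inequality is strict if $|G/N|\ne8$. In particular $\Phi(G)=1$, so every abelian normal subgroup of $G$ has a complement.

\smallskip\noindent\emph{Step 1: $G$ has a noncentral minimal normal subgroup.}
Otherwise the socle of $G$ is central and complemented, so $G$ is abelian. Put $d=d(G)$. By \eqref{pom}, $2^d\le|G|<(d+0.472)^2$. This forces $G=C_2^d$ with $d\le4$. For $d=1,2,4$ the values of $C(G)-\sqrt{|G|}$ are less than $0.59$, $1.34$ and $1.55$, a contradiction.

\smallskip\noindent\emph{Step 2: every abelian minimal normal subgroup of $G$ is central.}
Suppose that $N$ is a noncentral one, and use the notation of Section \ref{abelian}. Then $n\ge3$ and $K\ne1$. By Lemma \ref{mpos} and \eqref{min}, we have $m=0$.

Assume first that $a>1$. By Lemma \ref{mzero}, $|K|$ is a multiple of $n|H|$, and
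\[
\frac ns\ge\sqrt{|K|}\,(\sqrt n-1)\ge\sqrt{\frac{n(n-1)}s}\,(\sqrt n-1).
\]
So $n\ge(n-1)(\sqrt n-1)^2$, which gives $n\le4$. The first inequality then gives $|K|\le16$. If $n=4$, then $K\cong A_4$ and
\[
C(G)\le\tfrac92+4<\sqrt{48}+\gamma.
\]
If $n=3$, then $K$ maps onto $S_3$ and has order $6$ or $12$. There are three possibilities.
\begin{itemize}
\item $K\cong S_3$. Then $G$ is the group $E=V\rtimes C_2$, where $V=C_3^2$ and $C_2$ acts by inversion. This group is invariably generated by generators of $V$ together with any element outside $V$. By \eqref{pom}, the terms lying in $V$ generate $V$ in expected time $2(\frac32+\frac98)=\frac{21}4$. This needs at least two terms, so the probability that no term outside $V$ has appeared by then is at most $1/4$. Hence $C(E)\le\frac{21}4+\frac12<\sqrt{18}+\gamma$.
\item $K\cong S_3\times C_2$. Then $G\cong E\times C_2$. Since $d(E)=3$, Lemma \ref{mzero}, applied to the central factor, gives $C(G)\le C(E)+\frac12<6+\gamma$.
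\item $K\cong C_3\rtimes C_4$. Then $C(K)=C(S_3)\le4$, so $C(G)\le7<6+\gamma$.
\end{itemize}
Each case contradicts the choice of $G$.

Hence $a=1$. Now Lemma \ref{mzero} gives
\begin{equation}\label{aone}
w(G,N)\le n(1-1/n)^{d(K)}\qquad\text{and}\qquad w(G,N)\le\mu-1\le\frac{n-s}s.
\end{equation}
If $s\ge2$, then \eqref{min} and $|K|\ge(n-1)/s$ yield $(n-2)^2\ge2(n-1)(\sqrt n-1)^2$. This is impossible, because
\[
2(\sqrt n-1)^2-\frac{(n-2)^2}{n-1}=(\sqrt n-2)^2+1-\frac1{n-1}>0.
\]
So $s=1$, and $|K|=j(n-1)$ for an integer $j$. Lemma \ref{sharp2} shows that $j\ge2$. By \eqref{min} and \eqref{aone}, we have $j\le(\sqrt n+1)/(\sqrt n-1)$, with strict inequality if $|K|\ne8$. Therefore
\[
(n,|K|)\in\{(3,4),\ (3,6),\ (4,6),\ (5,8),\ (7,12),\ (8,14)\}.
\]
In the last three cases $H$ is cyclic of order $n-1$ and $C_K(N)$ has order $2$, so $K$ is abelian. Thus in every case $K$ is $S_3$, or is abelian with $d(K)\le2$.

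If $K$ is cyclic, then $C(K)\le C(C_6)=2.3$, and \eqref{aone} gives $C(G)\le n+1.3$. If $K\cong C_2^2$, then $n=3$ and $C(G)\le\frac{10}3+\frac43$. In the remaining cases $d(K)=2$ and $C(K)<4.12$, so $C(G)<n+2.12+1/n$. For each of the six pairs, the relevant bound is less than $\sqrt{n|K|}+\gamma$. This contradiction completes Step 2.

\smallskip\noindent\emph{Step 3: conclusion.}
By Steps 1 and 2, $G$ has a nonabelian minimal normal subgroup, so $|G|\ge60$. If $N$ were a central minimal normal subgroup, then Lemma \ref{mzero} would give $w(G,N)\le2<(1-2^{-1/2})\sqrt{|G|}$, contrary to \eqref{min}. So $G$ has no abelian minimal normal subgroup. By Lemma \ref{nonab}, $G$ is almost simple, with socle $T$ say. Lemma \ref{normal} and Proposition \ref{simple} now give
\[
w(G,T)<|G:T|\,\frac{\sqrt{|T|}-1}{\sqrt{|\out(T)|}}\le\sqrt{|G/T|}\,\bigl(\sqrt{|T|}-1\bigr).
\]
This contradicts \eqref{min}, and the theorem is proved.\qed

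\begin{proof}[Proof of Corollary \ref{cor}]
If $|G|\ge7$, then $\gamma<\frac23\sqrt{|G|}$ and Theorem \ref{main} applies. For the smaller groups, we have $C(C_2^2)=10/3$ and $C(S_3)\le4<\frac53\sqrt6$, while a cyclic group of order at most $6$ satisfies $C(G)\le2.3<\frac53\sqrt2$.
\end{proof}

\section{Groups of large order}

\begin{proof}[Proof of Theorem \ref{large}]
(i) Let $G=N\rtimes K$ be sharply $2$-transitive of degree $n$. By the theorem of Zassenhaus \cite[Section 7.6]{DM}, $K\le\Gamma\mathrm L_1(n)$ with seven exceptions. So for large $n$ the group $K$ has a cyclic normal subgroup with cyclic quotient of order at most $\log n$. Lemma \ref{normal} and \eqref{pom} give $C(K)=O(\log n)$. By Lemma \ref{sharp},
\[
C(G)=n+O\bigl((\log n)^2/n\bigr)=\sqrt{|G|}+\tfrac12+o(1).
\]

(ii) Take a sequence of groups $G$ that are not sharply $2$-transitive, with $|G|\to\infty$. We may pass to subsequences freely. If $\Phi(G)\ne1$, then $C(G)\le\sqrt{|G|/2}+\gamma$ by Theorem \ref{main}. If $G$ is almost simple with socle $T$, then $C(T)$ is bounded \cite[Corollary 3]{ALT} and $|\out(T)|=O(\log|T|)$. So $C(G)=O(\log|G|)$ by Lemma \ref{normal} and Theorem \ref{main}. In view of Lemma \ref{nonab}, we may therefore assume that $G=N\rtimes K$ as in Section \ref{abelian}. Put $w=w(G,N)$, so that
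\[
C(G)\le\sqrt{|G|/n}+\gamma+w.
\]
If $n$ is bounded, then $w$ is bounded by Lemma \ref{mzero} and \eqref{two}, and we are done. So let $n\to\infty$. It suffices to show that $w^2\le(\frac12+o(1))|G|$.

Suppose that $m=0$. Then $w\le n/s$, so $w^2/|G|\le n/(s^2|K|)$. If $s\ge2$, then $s^2|K|\ge2(n-1)$. If $s=1$, then $|K|$ is a proper multiple of $n-1$, since $G$ is not sharply $2$-transitive, and the same inequality holds. The required bound follows.

Suppose that $m\ge1$. If $|H|=o(n)$, then \eqref{two} gives $w\le|H|=o(\sqrt{|G|})$. If $|H|/n$ is bounded away from zero, then \eqref{J} shows that $J/\log n\to\infty$. By \eqref{two},
\[
w^2\le\frac{7(m+2)\,n|H|}{3J}=o(|G|).\qedhere
\]
\end{proof}

The constant in part (ii) is best possible. Indeed, the group $G=\AGL_1(q)\times C_2$ has order $2q(q-1)$ and satisfies $C(G)\ge q$.

\end{document}
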